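\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\kb}{\overline{k}}
\newcommand{\kopt}{\overline{k}^{\rm opt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Sharp error estimates for a coupling method for the computation of homogenized coefficients}
\author{Claude}
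\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the method of R.~Cottereau, which identifies a homogenized coefficient by coupling the heterogeneous medium to a homogeneous one and optimizing the coefficient of the latter. Gorynina, Le~Bris and Legoll proved that it converges, without a rate, for two-dimensional, periodic, H\"older continuous media. In any dimension, and for scalar or matrix unknowns subject to no a priori bound, we prove that the optimal coefficient exists, is unique and converges as soon as the medium H-converges to a constant. For periodic Lipschitz media, the error is at most of order $\eps+(\eps/H)^2+(h/\eps)^2$, where $\eps$ is the period and $H$, $h$ are the mesh sizes, and none of the three terms can be improved. The estimate extends to measurable and to random media. We also show that, for a fixed $\eps$, an optimal coefficient need not exist.
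\end{abstract}

\section{Introduction}

Cottereau proposed in~\cite{cottereau} to compute the homogenized coefficient $k^\star$ of an operator $-\dive(k_\eps\nabla\,\cdot)$ without solving any corrector problem. A sample of the actual medium, discretized on a fine mesh of size $h$, is surrounded by a medium with a constant coefficient $\kb$, discretized on a coarse mesh of size $H$. The two media overlap and are tied together by the Arlequin method~\cite{arlequin}. Affine boundary conditions are imposed, and one looks for the coefficient $\kopt$ for which the coarse solution is closest to being affine. Gorynina, Le~Bris and Legoll made the method consistent in~\cite{GLL1} by enriching the space of Lagrange multipliers, and analyzed it in~\cite{GLL2}.

\medskip

Our main conclusion is that, for a periodic Lipschitz coefficient in any dimension $d\ge2$,
\begin{equation}\label{eq:main}
|\kopt-k^\star|\le C\Big(\eps+\frac{\eps^2}{H^2}+\frac{h^2}{\eps^2}\Big)
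\end{equation}
whenever the right-hand side is at most $1$, with $C$ independent of $\eps$, $H$ and $h$, and that this bound is optimal.

\medskip

Let us compare with what is known. The analysis of~\cite{GLL2} concerns $d=2$ and $k_\eps=k_{\rm per}(\cdot/\eps)$, with $k_{\rm per}$ periodic and H\"older continuous. For a scalar $\kb$, it gives the existence of $\kopt$ under two variational conditions, the limit $\lim_{\eps\to0}\lim_{h\to0}\kopt=k^\star$ for fixed $H$, and uniqueness for $h=0$ and $\eps\le\eps_0(H)$ (Theorems~9, 11 and~15 there). For a matrix $\kb$, existence and convergence are obtained after restricting $\kb$ to a compact set. This leaves the following questions:
\begin{description}
\item[(i)] Does $\kopt$ always exist? In the matrix case, can the a priori bounds be removed, and is $\kopt$ unique?
\item[(ii)] Does the method converge without periodicity or regularity?
\item[(iii)] What is the error, as a function of $\eps$, $H$ and $h$?
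\end{description}
We know of no later work that answers them. Qualitative convergence results are available for related identification methods~\cite{embedded,LLR}. For standard multiscale methods, a fine mesh error $(h/\eps)^2$ and a resonance error in $\eps/H$ are familiar~\cite{abdulle,HWC}.

\medskip

The method is recalled in Section~\ref{sec:method}. Section~\ref{sec:qual} addresses~{\bf(i)} and~{\bf(ii)}. A single small value of the cost function guarantees existence and uniqueness among all positive coefficients (Theorem~\ref{th:well}). Some condition is needed, since existence may fail (Theorem~\ref{th:counter}). H-convergence suffices for the method to converge (Theorem~\ref{th:H}). Section~\ref{sec:rate} addresses~{\bf(iii)}: Theorem~\ref{th:rate} contains~\eqref{eq:main} and its extension to rough and random media, and Theorem~\ref{th:sharp} gives the matching lower bounds. Energy estimates only yield the square root of~\eqref{eq:main}. The full rate comes from a duality argument, which requires bounds on two discrete adjoint states that are uniform in $H$ in spite of the re-entrant edges of the overlap. These are proved in Appendix~\ref{app}.

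\medskip

We keep the symmetric coefficients, concentric cubes and $\mathbb P_1$ elements of~\cite{GLL2}. Our lower bounds are two-dimensional and periodic. In the random case we work with one realization of the medium. The variant of~\cite{cottereau} that couples several realizations is not considered.

\section{Presentation of the computational approach}\label{sec:method}

\subsection{Mathematical setting}

Let $d\ge2$ and $0<L_f<L_c<L$. We set $\Omega=(-L,L)^d$, $U=(-L_c,L_c)^d$, $D_f=(-L_f,L_f)^d$ and
$$
D_c=U\setminus\ov{D_f},\qquad D=\Omega\setminus\ov U,\qquad G=\Omega\setminus\ov{D_f}.
$$
The boundaries of $\Omega$, $U$, $D_f$ are denoted $\Gamma$, $\Gamma_c$, $\Gamma_f$. The effective model lives on $G$ with the weight $\alpha=1-\beta$, and the fine model lives on $U$ with the weight $\beta=\frac12(1_U+1_{D_f})$. The coefficient $k_\eps$ is a measurable field of symmetric matrices with
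\begin{equation}\label{eq:ell}
0<c_1\le k_\eps\le c_2\quad\text{a.e. in }U.
\end{equation}
For pairs $u=(\ov u,\check u)$ and $v=(\ov v,\check v)$ in $H^1(G)\times H^1(U)$, and for functions $\psi,\phi\in H^1(D_c)$, we define
$$
a_{\kb}(u,v)=\int_G\alpha\,\kb\nabla\ov u\cdot\nabla\ov v+\int_U\beta\,k_\eps\nabla\check u\cdot\nabla\check v,
\qquad \CC(\psi,\phi)=\int_{D_c}\nabla\psi\cdot\nabla\phi+\psi\phi .
$$
The symbol $\|\cdot\|$ without subscript is the $H^1$ norm on the relevant domain, or product of domains, and distances between functions refer to that norm.

Let $\ell_i(v)=\frac12\int_{\Gamma_c}v\,\nu_i+\frac12\int_{\Gamma_f}v\,\nu_i$, where $\nu$ is the outward normal of the cubes $U$ and $D_f$. By the divergence theorem,
\begin{equation}\label{eq:l}
\int_U\beta\,\partial_i\check v=\ell_i(\check v),\qquad\qquad \int_G\alpha\,\partial_i\ov v=-\ell_i(\ov v)\quad\text{if }\ov v=0\text{ on }\Gamma .
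\end{equation}
The enrichment functions $\psi_i\in H^1(D_c)$ of~\cite{GLL1,GLL2} are defined by $\CC(\psi_i,\cdot)=\ell_i$. For $q\in\RR^d$ we write $\psi_q=\sum_iq_i\psi_i$.

We treat two versions of the method together. In the \emph{scalar version}, $\KK=\RR\,{\rm Id}$ and $n=1$. In the \emph{matrix version}, $\KK$ is the space of symmetric matrices and $n=d$. In both, $\KK_+$ is the open cone of positive definite elements of $\KK$.

\subsection{Discretization}

The coarse mesh is a quasi-uniform conforming simplicial mesh of $G$, of size $H$, that fits $D$ and $D_c$. The fine mesh is a shape-regular conforming simplicial mesh of $U$, of size $h\le H$, that refines the coarse mesh in $D_c$. We denote by $V_H$ and $V_h$ the corresponding $\mathbb P_1$ spaces, by $W_H\subset W_h$ their restrictions to $D_c$, and by $V_H^0$ the functions of $V_H$ that vanish on $\Gamma$. We allow $h=0$, which means $V_h=H^1(U)$. Composing a Sobolev extension with the Scott--Zhang interpolation~\cite{SZ} in $D_f$ gives a linear extension $E:W_h\to V_h$ that is bounded uniformly in $h$.

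Let $R_h$ be the $\CC$-orthogonal projection onto $W_h$. The multiplier space and the constrained space are
$$
\MM_h=W_H+{\rm Span}\{R_h\psi_1,\dots,R_h\psi_n\},\qquad
X_h=\{v\in V_H^0\times V_h:\ \Pi_h(\ov v-\check v)=0\},
$$
where $\Pi_h$ is the $\CC$-orthogonal projection onto $\MM_h$. Since $\CC(R_h\psi_i,\cdot)=\ell_i$ on $W_h$, we have $X_h\subset X_0$, and~\eqref{eq:l} gives
\begin{equation}\label{eq:patch}
\forall v\in X_0,\ \forall i\le n,\qquad \int_G\alpha\,\partial_i\ov v+\int_U\beta\,\partial_i\check v=0 .
\end{equation}
For $v\in X_0$, the functions $\ov v$ and $\check v$ have the same mean on $D_c$, so $a_{\kb}$ is coercive on $X_0$ for $\kb\in\KK_+$. The coupled solutions $u_i=u_i(\kb)$, $i\le n$, are defined by
\begin{equation}\label{eq:coupled}
u_i\in(x_i,x_i)+X_h,\qquad \forall v\in X_h,\quad a_{\kb}(u_i,v)=0 .
\end{equation}

\subsection{Optimization upon the coefficient $\kb$}

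The method consists in solving
\begin{equation}\label{eq:opt}
\inf\{J(\kb),\ \kb\in\KK_+\},\qquad J(\kb)=\sum_{i=1}^n\int_G|\nabla\rho_i|^2,\qquad \rho_i=\ov u_i(\kb)-x_i .
\end{equation}
The scalar version is exactly the problem studied in~\cite{GLL2}.

\begin{remark}
In the matrix case, \cite{GLL2} uses one loading at a time together with bounds on $\kb$, and leaves open whether the bounds are needed. With one loading they are. Take $\kb=\diag(t,s,\dots,s)$. Comparing the energy of $u_1$ with that of $(x_1,x_1)$ shows that $s\|\partial_2\rho_1\|_{L^2(G)}^2$ stays bounded as $s\to\infty$. As $\|\partial_2\cdot\|_{L^2(G)}$ is a norm on the finite-dimensional space $V_H^0$, we get $\rho_1\to0$ for every $t>0$. Minimizing sequences thus carry no information on $k^\star e_1$. This is why~\eqref{eq:opt} sums over the loadings.
\end{remark}

We write $A\lesssim B$, or $A=O(B)$, when $|A|\le CB$ with $C$ depending only on $d$, $L$, $L_c$, $L_f$, $c_1$, $c_2$ and the regularity constants of the meshes. Small positive constants of this kind are denoted $c$. In Section~\ref{sec:rate} and Appendix~\ref{app}, constants may also depend on $k^\star$ and on the number $c_3$ in~\eqref{eq:Q2}. They never depend on $\eps$, $H$ or $h$.

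\section{Well-posedness and homogenized limit}\label{sec:qual}

\subsection{Two preliminary results}

Let $S_H$ be the union of the faces of the coarse simplices of $D_c$. If $\psi=\phi+\psi_q\in\MM_0$ with $\phi\in W_H$, an integration by parts on each simplex gives
\begin{equation}\label{eq:jump}
\forall v\in H^1(D_c),\qquad \CC(\psi,v)=\int_{S_H}j\,v+\int_{D_c}\phi\,v,
\end{equation}
where $j$ is constant on each face. On interior faces, $j$ is the jump of the normal derivative of $\phi$.

\begin{lemma}\label{lem:mult}
With this notation, $H^{1/2}\|j\|_{L^2(S_H)}+H\|\phi\|_{L^2(D_c)}\lesssim\|\psi\|$. Consequently,
\begin{equation}\label{eq:Pi}
\forall v\in H^1(D_c),\qquad \|\Pi_0v\|\lesssim H^{-1/2}\|v\|_{L^2(S_H)}+H^{-1}\|v\|_{L^2(D_c)} .
\end{equation}
If $h\le cH$, then $\|\Pi_hv\|\lesssim\|\Pi_0v\|$ for all $v\in W_h$.
\end{lemma}

\begin{proof}
As in the efficiency proof for residual error estimators~\cite{verfurth}, element and face bubble functions provide a continuous $b$, polynomial of degree at most $d+2$ on each coarse simplex, with $\|b\|=1$ and $H^{1/2}\|j\|_{L^2}+H\|\phi\|_{L^2}\lesssim\CC(\psi,b)$. This is the first claim, and~\eqref{eq:Pi} follows from~\eqref{eq:jump} with $\psi=\Pi_0v$.

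Suppose next that $\psi$ is orthogonal to $W_H$, and let $I_H$ be the Scott--Zhang operator. By~\eqref{eq:jump}, $\|\psi\|^2=\CC(\psi,\psi-I_H\psi)\lesssim\CC(\psi,b)\|\psi\|$. Since $\|b-R_hb\|\lesssim h/H$, we obtain $\|\psi\|\lesssim\|R_h\psi\|+(h/H)\|\psi\|$, hence $\|\psi\|\lesssim\|R_h\psi\|$ if $h\le cH$. This extends to all $\psi\in\MM_0$, because $R_h$ fixes $W_H$ and preserves its orthogonal complement. We conclude using $\MM_h=R_h\MM_0$ and $\CC(v,R_h\psi)=\CC(\Pi_0v,\psi)$ for $v\in W_h$.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $c_1\le\kb\le c_2$ and $h\le cH$. Let $u\in V_H\times V_h$ satisfy $\Pi_h(\ov u-\check u)=0$, and let $y\in V_H\times H^1(U)$ satisfy $\ov y=\ov u$ on $\Gamma$. Then
$$
\|u-y\|\lesssim\sup_{v\in X_h,\ \|v\|=1}a_{\kb}(u-y,v)+\dist(\check y,V_h)+\|\Pi_0(\check y-\ov y)\| .
$$
\end{lemma}

\begin{proof}
Let $y^h\in V_h$ be the best approximation of $\check y$, and $\tilde y=(\ov y,\,y^h-E\Pi_h(y^h-\ov y))$. By Lemma~\ref{lem:mult}, $\|\tilde y-y\|$ is controlled by the last two terms. Since $u-\tilde y\in X_h$, coercivity concludes.
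\end{proof}

\subsection{Well-posedness of the optimization problem for a fixed $\eps$}

Our first main result uses only~\eqref{eq:ell}. Its hypothesis can be checked by one evaluation of $J$.

\begin{theorem}\label{th:well}
There is $\gamma>0$, independent of $\eps$, $H$ and $h$, with the following property. If $J(\kb_0)\le\gamma$ for some $\kb_0\in\KK_+$, then~\eqref{eq:opt} has a unique minimizer $\kopt$, and
\begin{equation}\label{eq:apost}
|J'(\kb_0)|\lesssim|\kopt-\kb_0|\lesssim|J'(\kb_0)|\lesssim J(\kb_0)^{1/2}.
\end{equation}
\end{theorem}

\begin{proof}
We first locate the sublevel sets of $J$, and then show that $J$ is convex there.

\medskip\noindent{\bf Step 1.} For $i\le n$, let $b_i$ minimize $\int_U\beta k_\eps\nabla v\cdot\nabla v$ among the $v\in V_h$ such that $\Pi_h(v-x_i)=0$. Set $\beta_0=\int_U\beta$, and define $\widehat k\in\KK$ by
$$
\beta_0\,\widehat k_{il}=\int_U\beta k_\eps\nabla b_i\cdot\nabla b_l,\qquad i,l\le n .
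$$
Comparison with $x_i$ gives $\|\nabla b_i\|_{L^2}\lesssim1$. For $p\in\RR^n$, the function $\sum p_ib_i$ has zero mean on $D_c$ and its projection is $\sum p_ix_i$, so $|p|\lesssim\|\nabla\sum p_ib_i\|_{L^2}$. Hence $c\le\widehat k\le C$.

Choose $y_l\in V_H^0$ with $y_l=x_l$ on $D_c$ and $\|y_l\|\lesssim1$, and test~\eqref{eq:coupled} with $(y_l,b_l)\in X_h$. By~\eqref{eq:l}, $\int_G\alpha\,\kb e_i\cdot\nabla y_l=-\beta_0\kb_{il}$. Moreover $\Pi_h(\check u_i-b_i-E\rho_i)=0$, so the optimality of $b_l$ allows us to replace $\check u_i$ by $b_i+E\rho_i$. We find, for every $\kb\in\KK_+$,
\begin{equation}\label{eq:key}
\beta_0(\kb-\widehat k)_{il}=\int_G\alpha\,\kb\nabla\rho_i\cdot\nabla y_l+\int_U\beta k_\eps\nabla E\rho_i\cdot\nabla b_l .
\end{equation}
Thus $|\kb-\widehat k|\lesssim(1+|\kb-\widehat k|)J(\kb)^{1/2}$. For $\gamma$ small, the set $\{J\le\gamma\}$ therefore lies in a closed ball $\mathcal B\subset\KK$ of center $\widehat k$ and radius $C\sqrt\gamma$, on which $c\le\kb\le C$.

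\medskip\noindent{\bf Step 2.} Let primes denote derivatives in a direction $P\in\KK$ with $|P|=1$. Then $u_i'$ and $u_i''$ belong to $X_h$ and, for $v\in X_h$,
\begin{equation}\label{eq:der}
a_{\kb}(u_i',v)=-\int_G\alpha P\nabla\ov u_i\cdot\nabla\ov v,\qquad a_{\kb}(u_i'',v)=-2\int_G\alpha P\nabla\ov u_i'\cdot\nabla\ov v .
\end{equation}
On $\mathcal B$ we thus have $\|u_i\|+\|u_i'\|+\|u_i''\|\lesssim1$. As $\kb_0\in\mathcal B$, it follows that $\|\rho_i\|\lesssim\sqrt\gamma$ on $\mathcal B$. Differentiating~\eqref{eq:key} gives $1\lesssim\sqrt\gamma+\sum_i\|\ov u_i'\|$. For $\gamma$ small, the second derivative
$$
J''=2\sum_i\int_G|\nabla\ov u_i'|^2+\nabla\rho_i\cdot\nabla\ov u_i''
$$
hence lies between $c$ and $C$ on $\mathcal B$. So $J$ has exactly one minimizer on $\mathcal B$. By Step~1, it is the only minimizer on the open set $\KK_+$, and thus a critical point. The bounds on $J''$ and $u_i'$ give~\eqref{eq:apost}.
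\end{proof}

\subsection{A medium with no optimal coefficient}

The variational conditions in~\cite[Theorem~9]{GLL2} cannot simply be dropped.

\begin{theorem}\label{th:counter}
Consider the scalar version, and let $0<L_f<L_c$. There are $L>L_c$, $\eps>0$ and a smooth, positive, periodic, scalar $k_{\rm per}$ with scalar homogenized coefficient, such that, for $k_\eps=k_{\rm per}(\cdot/\eps)$, all small $H$ and all $0\le h\le H$, problem~\eqref{eq:opt} has no minimizer.
\end{theorem}

\begin{proof}
{\bf Step 1.} Let $V=\{v\in H^1(D_c):v=0\text{ on }\Gamma_c\}$, and let $u^0=x_1+z$ minimize $\int_{D_c}|\nabla u|^2$ on $x_1+V$. The Laplacian of $\nabla u^0\cdot\nabla z$ is $2|\nabla^2u^0|^2$, and $u^0$ is not affine, so $\nabla u^0\cdot\nabla z\not\equiv0$. Choose $b\in C_c^\infty(D_c)$ with $\int b\,\nabla u^0\cdot\nabla z<0$. Let $u^s$ minimize $\int_{D_c}(1+sb)|\nabla u|^2$ on $x_1+V$. After multiplying $b$ by a small positive constant, we have $|b|\le1/2$ and
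\begin{equation}\label{eq:sign}
\forall s\in[0,1],\qquad\int_{D_c}b\,\nabla u^s\cdot\nabla z<0 .
\end{equation}
Take $L_m\downarrow L_c$ and smooth functions $k_m$ with $k_m=1+b$ in $D_c$, $0<k_m\le1$ in $D_f$, and $k_m\to0$ pointwise in $D_f$. Take any sequence of meshes with $H_m\to0$. Define $z_m,\zeta_m\in V_H^0$ by
$$
\forall v\in V_H^0,\qquad\int_G\alpha\nabla(x_1+z_m)\cdot\nabla v=0,\qquad\int_G\alpha\nabla\zeta_m\cdot\nabla v=\int_G\nabla z_m\cdot\nabla v .
$$
For fixed $m$, $J(t)\to\int_G|\nabla z_m|^2$ as $t\to\infty$. We claim that, for $m$ large, $J(t)$ exceeds this limit for every $t>0$.

\medskip\noindent{\bf Step 2.} Since $D$ shrinks to $\Gamma_c$, weak limits in $H^1(D_c)$ of bounded sequences of $V_H^0$ belong to $V$. Conversely, each element of $V$ is a strong limit of elements of $V_H^0$ that vanish in $D$. Passing to the limit in the equations and in the energies, we get $z_m\to z$ and $\zeta_m\to2z$ strongly in $H^1(D_c)$, with gradients tending to $0$ in $L^2(D)$.

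Suppose that $J(t_m)\le\int_G|\nabla z_m|^2$ along a subsequence, and let $(\ov u_m,\check u_m)$ be the coupled solution. Then $\ov u_m$ is bounded in $H^1(G)$. Comparison of $\check u_m$ with $E\ov u_m$ shows that $\int_Uk_m|\nabla\check u_m|^2$ is bounded. As $H_m\to0$, we may assume that $\ov u_m$ and $\check u_m$ converge weakly in $H^1(D_c)$ to the same $u\in x_1+V$, and that $1/(1+t_m)\to s\in[0,1]$.

A sequence of $W_H$ that converges strongly has extensions $\check v_m\in V_h$ that converge strongly in $H^1(U)$. For these, $\int_{D_f}k_m\nabla\check u_m\cdot\nabla\check v_m\to0$ by the Cauchy--Schwarz inequality. Dividing~\eqref{eq:coupled} by $1+t_m$ and passing to the limit, we find $u=u^s$. Testing~\eqref{eq:coupled} with $\zeta_m$ and such an extension $\check\zeta_m$ gives
$$
-\frac1{t_m}\int_U\beta k_m\nabla\check u_m\cdot\nabla\check\zeta_m=\int_G\alpha\nabla\ov u_m\cdot\nabla\zeta_m=\int_G\nabla z_m\cdot\nabla(\ov u_m-x_1-z_m)\le0 ,
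$$
where the inequality comes from the assumption on $J(t_m)$. In the limit,
$$
\int_{D_c}\nabla u^s\cdot\nabla z\le0\le\int_{D_c}(1+b)\nabla u^s\cdot\nabla z ,
$$
which contradicts~\eqref{eq:sign}. This proves the claim.

\medskip\noindent{\bf Step 3.} The meshes were arbitrary, so there is one $m$ for which there is no minimizer whenever $H\le1/m$. Choose a point $x_*$ and a large $\eps$ such that the images of $\ov U$ under the symmetries of the lattice $x_*+\eps\mathbb Z^d$ are disjoint. Copy $k_m$ onto these images and extend it by $1$. The resulting coefficient is smooth and periodic, and its cubic symmetry makes the homogenized coefficient scalar.
\end{proof}

\subsection{Homogenized limit}

We recall the following property of H-convergence~\cite{JKO}. If $k_\eps$ H-converges to $k^\star$ in $U$, if $O\subset U$ is open, and if $v^\eps\rightharpoonup v$ in $H^1(O)$ with $\dive(k_\eps\nabla v^\eps)=0$ in $O$, then $k_\eps\nabla v^\eps\rightharpoonup k^\star\nabla v$ in $L^2(O)$. The next result covers in particular periodic, almost periodic and, almost surely, stationary ergodic media.

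\begin{theorem}\label{th:H}
Assume~\eqref{eq:ell} and that $k_\eps$ H-converges in $U$ to a constant $k^\star\in\KK$. Fix the coarse mesh. For $\eps$ small, there is $h_0(\eps)>0$ such that~\eqref{eq:opt} has a unique minimizer whenever $0\le h\le h_0(\eps)$, and
$$
\lim_{\eps\to0}\ \sup_{h\le h_0(\eps)}|\kopt-k^\star|=0 .
$$
\end{theorem}

\begin{proof}
Let $v_i^\eps\in H^1(U)$ have zero mean and satisfy $\int_U\beta(k_\eps\nabla v_i^\eps-k^\star e_i)\cdot\nabla v=0$ for all $v\in H^1(U)$. The above property, used in $D_c$ and in $D_f$, shows that $v_i^\eps\rightharpoonup x_i$. Since $\Pi_0$ has finite rank, $\|\Pi_0(v_i^\eps-x_i)\|\to0$. Choose $h_0(\eps)\le cH$ such that $\dist(v_i^\eps,V_h)\le\eps$ for $h\le h_0(\eps)$. By~\eqref{eq:patch}, $a_{k^\star}((x_i,v_i^\eps),\cdot)$ vanishes on $X_h$. Lemma~\ref{lem:stab} gives $J(k^\star)\to0$, and Theorem~\ref{th:well} applies with $\kb_0=k^\star$.
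\end{proof}

\begin{remark}
The original method of~\cite{cottereau}, where $\MM_h$ is replaced by $W_H$, is not covered by~\cite{GLL2}. Lemma~\ref{lem:stab} and Theorem~\ref{th:well} hold for it with the same proofs. Identity~\eqref{eq:patch} then holds up to an error $O(\dist(\psi_i,W_H)\|v\|)$. The proof above shows that, for $H$ small, the minimizer is again unique and its asymptotic error is $O(\max_i\dist(\psi_i,W_H))$, which vanishes as $H\to0$.
\end{remark}

\section{Rate of convergence}\label{sec:rate}

\subsection{Statement of the estimate}

We now allow $k_\eps$ to be random, with a deterministic $k^\star\in\KK$ such that $c_1\le k^\star\le c_2$. We assume that there are $w_i\in H^1_{\rm loc}(\RR^d)$ and skew-symmetric matrix fields $\sigma_i\in L^2_{\rm loc}(\RR^d)$ such that
\begin{equation}\label{eq:Q1}
k_\eps(e_i+\nabla w_i)=k^\star e_i+\dive\sigma_i\quad\text{in }U,\qquad1\le i\le d .
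\end{equation}
We also assume that, for some $\delta>0$, some $\omega\ge0$ and all balls $B$ of radius $\delta$ centered in $\Omega$,
\begin{equation}\label{eq:Q2}
\EE\fint_B\Big(|\nabla w|^2+\frac{|w|^2+|\sigma|^2}{\delta^2}\Big)\le c_3,\qquad\sup_{|y|\le h}\EE\fint_B|\nabla w(\cdot+y)-\nabla w|^2\le\omega^2 .
\end{equation}

\begin{theorem}\label{th:rate}
Assume~\eqref{eq:ell}, \eqref{eq:Q1}, \eqref{eq:Q2} and $h\le\delta$. There is a random variable $Z\ge0$, deterministic if $k_\eps$ is, such that
$$
\EE Z\lesssim\delta+\frac{\delta^2}{H^2}+\omega^2
$$
and such that, whenever $Z\le1$, problem~\eqref{eq:opt} has a unique minimizer and $|\kopt-k^\star|\le Z$.
\end{theorem}

The assumptions hold, with the rescaled correctors and flux correctors, in the following cases.
\begin{itemize}
\item If $k_\eps=k_{\rm per}(\cdot/\eps)$ with $k_{\rm per}$ periodic and measurable, they hold with $\delta=\eps$, see~\cite{JKO}. If $k_{\rm per}\in C^{0,s}$ with $0<s\le1$, the energy estimate for the difference of two translates of the corrector gives $\omega\le C\|k_{\rm per}\|_{C^{0,s}}(h/\eps)^s$. The case $s=1$ is~\eqref{eq:main}.
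\item If $k_\eps=k(\cdot/\eps)$ with $k$ stationary and of finite range of dependence, and $\eps\le1/2$, they hold with $\delta=\eps$ for $d\ge3$ and $\delta=\eps|\ln\eps|^{1/2}$ for $d=2$. Indeed, by~\cite[Corollary~2]{GO}, the second moment of the unscaled correctors and flux correctors on $B(x,1)$ is bounded if $d\ge3$, and is at most $C\ln(2+|x|)$ if $d=2$.
\end{itemize}
In both cases, and without any regularity, $\omega\to0$ as $h/\eps\to0$, by continuity of translations in $L^2$.

\medskip

The proof of Theorem~\ref{th:rate} occupies Sections~\ref{sec:two} and~\ref{sec:dual}. If $\delta>cH$ we may take $Z=2$, so we assume $h\le\delta\le cH$.

\subsection{Two-scale expansions}\label{sec:two}

Let $N_t=\{x\in U:\dist(x,\partial D_c)\le t\}$. We measure regularity by
$$
|f|_*=\sup_{y\ne0}|y|^{-1/2}\|f(\cdot+y)-f\|_{L^2(\RR^d)},\qquad[v]=|1_{D_c}\nabla v|_*+|1_{D_f}\nabla v|_* .
$$
For small $t$, each point of $N_t$ is moved out of its subdomain by some $y\in\{0,\pm2t\}^d$, and a large $y$ does this for all of $U$. Hence
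\begin{equation}\label{eq:layer}
\|\nabla v\|_{L^2(U)}\lesssim[v],\qquad\|\nabla v\|_{L^2(N_t)}\lesssim t^{1/2}[v].
\end{equation}

We use the classical expansion with smoothing and cut-off, see e.g.~\cite{JKO,shen}. Let $\varphi_\delta$ be a standard mollifier supported in $B(0,\delta)$. Let $\chi\in C_c^\infty(U\setminus N_\delta)$ satisfy $0\le\chi\le1$, $|\nabla\chi|\lesssim1/\delta$ and $\chi=1$ on $U\setminus N_{2\delta}$. For a deterministic $v\in H^1(U)$, set $f=1_U\nabla v$, $g=\chi\,(\varphi_\delta*f)$ and
$$
Tv=v+\sum_lw_l\,g_l,\qquad F_v=(k_\eps-k^\star)(f-g)+\sum_l(w_l\,k_\eps-\sigma_l)\nabla g_l .
$$
By~\eqref{eq:Q1}, $k_\eps\nabla Tv=k^\star\nabla v+F_v+\sum_l\dive(g_l\sigma_l)$. The last field is divergence-free and compactly supported in $D_c\cup D_f$. Therefore
\begin{equation}\label{eq:res}
\forall v'\in H^1(U),\qquad\int_U\beta k_\eps\nabla Tv\cdot\nabla v'=\int_U\beta(k^\star\nabla v+F_v)\cdot\nabla v' .
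\end{equation}

\begin{lemma}\label{lem:two}
Let $\eta(v)=\|F_v\|_{L^2(U)}+\|\nabla Tv\|_{L^2(N_{2\delta})}+\dist(Tv,V_h)+\|\Pi_0(Tv-v)\|$. If $[v]\lesssim1$, then $\EE\,\eta(v)^2\lesssim\delta+\delta^2/H^2+\omega^2$.
\end{lemma}

\begin{proof}
Write $g^\sharp(x)=\sup_{B(x,2\delta)}|g|$. The definition of $g$, the bound $|f|_*\lesssim1$ and~\eqref{eq:layer} give
\begin{equation}\label{eq:g}
\big(g^\sharp+\delta(\nabla g)^\sharp\big)^2(x)\lesssim\fint_{B(x,3\delta)}|f|^2,\qquad\|f-g\|_{L^2}+\delta\|(\nabla g)^\sharp\|_{L^2}\lesssim\delta^{1/2}.
\end{equation}
To estimate a product of a random and a deterministic factor, we average over balls of radius $\delta$, bound the deterministic factor by its supremum on each ball, and use~\eqref{eq:Q2}. With~\eqref{eq:g} and~\eqref{eq:layer}, this shows that the first two terms of $\eta(v)$ have second moment $O(\delta)$.

The Scott--Zhang operator is locally stable and preserves affine functions. Covering $U$ by cubes of side comparable to $h$, we deduce that
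$$
\dist(Tv,V_h)^2\lesssim\fint_{|y|<Ch}\|\Phi(\cdot+y)-\Phi\|_{L^2}^2\,dy,\qquad\Phi=1_U\nabla Tv=f+\sum_l(w_l\nabla g_l+g_l\nabla w_l).
$$
By the triangle inequality it suffices to consider $|y|\le h$. In expectation, $f$ and $w_l\nabla g_l$ contribute $O(\delta)$. In the last term, the increment of $g_l$ contributes $O(\delta)$ and that of $\nabla w_l$ contributes $O(\omega^2)$.

Finally, let $\xi=Tv-v$, and let $S_H^t$ be the $t$-neighborhood of $S_H$. We have $\EE\|\xi\|_{L^2}^2\lesssim\delta^2$ and, by the trace inequality at scale $\delta$ and~\eqref{eq:g},
$$
\EE\|\xi\|_{L^2(S_H)}^2\lesssim\EE\int_{S_H^\delta}\big(\delta^{-1}\xi^2+\delta|\nabla\xi|^2\big)\lesssim\delta\int_{S_H^{5\delta}}|f|^2\lesssim\delta\Big(H+\frac\delta H\Big).
$$
In the last step we used $\|f-\varphi_H*f\|_{L^2}^2\lesssim H$ and $\int_{S_H^{5\delta}}|\varphi_H*f|^2\lesssim(\delta/H)\|f\|_{L^2}^2$. Now~\eqref{eq:Pi} gives $\EE\|\Pi_0\xi\|^2\lesssim\delta+\delta^2/H^2$.
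\end{proof}

\subsection{The duality argument}\label{sec:dual}

Write $a=a_{k^\star}$, and let $a_\star$ be the same form with $k_\eps$ replaced by $k^\star$. For each $l\le n$, we define two deterministic adjoint states $z,\zeta\in X_0$ by
\begin{equation}\label{eq:adj}
\forall v\in X_0,\qquad a_\star(z,v)=\ell_l(\ov v),\qquad a_\star(\zeta,v)=\int_G\nabla\ov z\cdot\nabla\ov v .
\end{equation}
We write $z^l$ when the index matters. The second problem has a multiplier $\psi\in\MM_0$:
\begin{equation}\label{eq:adjm}
\forall v\in V_H^0\times H^1(U),\qquad a_\star(\zeta,v)+\CC(\psi,\ov v-\check v)=\int_G\nabla\ov z\cdot\nabla\ov v .
\end{equation}
The following bounds, which are uniform in $H$, are proved in Appendix~\ref{app}.

\begin{prop}\label{prop:adj}
We have $[\check z]+[\check\zeta]\lesssim1$. The data of $\psi$ in~\eqref{eq:jump} satisfy $\|j\|_{L^1(S_H)}+\|\phi\|_{L^2(D_c)}\lesssim1$.
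\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:rate}]
We take $\kb=k^\star$ and estimate $J(k^\star)$ and $J'(k^\star)$.

\medskip\noindent{\bf Step 1.} Let $\eta$ be the sum of $\eta(x_i)$, $\eta(\check z)$ and $\eta(\check\zeta)$ over $i,l\le n$. For a pair $y$ we set $Ty=(\ov y,T\check y)$, and we write ${\bf x}_i=(x_i,x_i)$. Let $z_\eps,\zeta_\eps\in X_h$ solve~\eqref{eq:adj} with $a$ and $X_h$ in place of $a_\star$ and $X_0$, and with the same right-hand sides. By~\eqref{eq:patch}, $a_\star({\bf x}_i,\cdot)=0$ on $X_0$. Thus~\eqref{eq:res} and Lemma~\ref{lem:stab} give
\begin{equation}\label{eq:energy}
\|u_i-T{\bf x}_i\|+\|z_\eps-Tz\|+\|\zeta_\eps-T\zeta\|\lesssim\eta .
\end{equation}
In particular $J(k^\star)\lesssim\eta^2$. By~\eqref{eq:der} and~\eqref{eq:l}, $\|u_i'-\sum_lP_{li}z_\eps^l\|\lesssim\|\rho_i\|$. Hence
\begin{equation}\label{eq:Jp}
J'(k^\star)P=2\sum_{i,l\le n}P_{li}\int_G\nabla\ov z^l\cdot\nabla\rho_i+O(\eta^2).
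\end{equation}

\noindent{\bf Step 2.} We test~\eqref{eq:adjm} with $v=u_i-T{\bf x}_i$. Here $Tx_i=x_i+\chi w_i$, and $\CC(\psi,\ov u_i-\check u_i)=0$ since $X_h\subset X_0$. We obtain
$$
\int_G\nabla\ov z\cdot\nabla\rho_i=a_\star(\zeta,v)+\CC(\psi,\chi w_i).
$$
By~\eqref{eq:res} and~\eqref{eq:energy}, $a_\star(\zeta,v)=a(\zeta_\eps,v)+O(\eta^2)$. By~\eqref{eq:coupled}, \eqref{eq:res} and~\eqref{eq:patch},
$$
a(\zeta_\eps,v)=-a(T{\bf x}_i,\zeta_\eps)=-\int_U\beta F_{x_i}\cdot\nabla\check\zeta_\eps .
$$
The field $F_{x_i}$ is supported in $N_{2\delta}$, and $\|\nabla\check\zeta_\eps\|_{L^2(N_{2\delta})}\lesssim\eta$ by~\eqref{eq:energy}. This term is therefore $O(\eta^2)$ too.

It remains to bound $\CC(\psi,\chi w_i)$. On each coarse face $e$, the trace inequality and~\eqref{eq:Q2} give $\EE\fint_e|w_i|\lesssim\delta$. As $j$ is constant on each face, \eqref{eq:jump} and Proposition~\ref{prop:adj} yield
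$$
\EE|\CC(\psi,\chi w_i)|\lesssim\delta\big(\|j\|_{L^1(S_H)}+\|\phi\|_{L^2(D_c)}\big)\lesssim\delta .
$$
With Lemma~\ref{lem:two}, we conclude that $\EE\big(J(k^\star)+|J'(k^\star)|\big)\lesssim\delta+\delta^2/H^2+\omega^2$. By Theorem~\ref{th:well}, the variable $Z=C\big(J(k^\star)+|J'(k^\star)|\big)$ has the required properties if $C$ is large enough.
\end{proof}

\subsection{Optimality of the three terms}

We now show that each term of~\eqref{eq:main} is attained in a regime where the other two are negligible. Let $d=2$, consider the scalar version, and let $L$, $L_c$, $L_f$ be rational. The meshes consist of the squares of the grids $H\mathbb Z^2$ and $h\mathbb Z^2$, cut along parallel diagonals, and limits are taken along values for which these grids fit. Let $A(y)=(1+\frac12\sin2\pi y)^{-1}$. All the media below are smooth and have $k^\star=1$.

\begin{theorem}\label{th:sharp}
Fix $L_c<L$, and take $L_f$ small enough.
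\begin{enumerate}
\item[(a)] Let $k_\eps=\diag(1+\tau\cos(2\pi x_2/\eps),1)$ and $h=0$. If $H$ and $\tau>0$ are small and fixed, then $\limsup_{\eps\to0}\eps^{-1}|\kopt-1|>0$.
\item[(b)] Let $k_\eps=\diag(A(x_1/\eps),1)$, $h=0$ and $H=(N+\frac12)\eps$, where $N$ is a large integer. Then $\liminf_{\eps\to0}|\kopt-1|\ge cN^{-2}$.
\item[(c)] Let $k_\eps$ be as in~(b), let $H$ be fixed and $h=\eps/N$. Then $\lim_{\eps\to0}|\kopt-1|\ge cN^{-2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Define $z^0,\zeta^0,z^c\in H_0^1(\Omega)$ by requiring, for all $v\in H_0^1(\Omega)$,
$$
\int_\Omega\nabla z^0\cdot\nabla v=\ell_1(v),\qquad\int_\Omega\nabla\zeta^0\cdot\nabla v=\int_G\nabla z^0\cdot\nabla v,\qquad\int_\Omega\nabla z^c\cdot\nabla v=\int_{D_c}\partial_1v .
$$
The function $z^0$ is odd in $x_1$. By the maximum principle in $\Omega\cap\{x_1>0\}$, $z^0(L_c,L_c)$ is bounded below by a positive number independent of $L_f$. As $L_f\to0$, $\|\nabla z^0\|_{L^2(D_f)}\to0$. So $\zeta^0-z^0$, which is harmonic in $G$, tends to $0$ in $H^1(\Omega)$, while $\|\nabla z^c\|_{L^2}^2\le|D_c|$. We fix $L_f$ so small that
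\begin{equation}\label{eq:geom}
\zeta^0(L_c,L_c)>0,\qquad\int_{D_f}\nabla z^c\cdot\nabla z^0<\frac{|D_c|}2 .
\end{equation}

\noindent{\bf Proof of (a).} Here $w=0$, $|\sigma|\lesssim\tau\eps$ and $T$ is the identity. The only contributions to~\eqref{eq:energy} are the norms of the fields $F_v$, which are $O(\tau\sqrt\eps)$. Since $\int_G\nabla\ov z\cdot\nabla\rho_1=-\int_U\beta F_{x_1}\cdot\nabla\check\zeta_\eps$, the proof of~\eqref{eq:Jp} and~\eqref{eq:res} give
$$
J'(1)=-2\tau\int_U\beta\cos(2\pi x_2/\eps)\,\partial_1\check\zeta+O(\tau^2\eps).
$$
By Proposition~\ref{prop:adj} and~\eqref{eq:layer}, the traces of $\check\zeta$ on the vertical sides of $U$ and $D_f$ are bounded in $H^1$. By~\eqref{eq:E} below, they thus converge uniformly to those of $\zeta^0$ as $H\to0$. We integrate in $x_1$, integrate by parts in $x_2$, and use the Riemann--Lebesgue lemma. The integral above equals
$$
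\eps\big(\Lambda_c\sin(2\pi L_c/\eps)+\Lambda_f\sin(2\pi L_f/\eps)\big)+o(\eps),
$$
where $\Lambda_c$ and $\Lambda_f$ do not depend on $\eps$ or $\tau$, and $\Lambda_c\to\zeta^0(L_c,L_c)/\pi$ as $H\to0$. The mean square of the bracket, as a function of $1/\eps$, is $(\Lambda_c^2+\Lambda_f^2)/2>0$. For $\tau$ small we get $\limsup\eps^{-1}|J'(1)|>0$, and~\eqref{eq:apost} concludes.

\medskip\noindent{\bf Proof of (b).} Let $B(x_1)$ be the harmonic mean of $A(\cdot/\eps)$ on the interval of the grid $H\mathbb Z$ that contains $x_1$. It takes alternately the values $(1\pm\vartheta)^{-1}$, with $\vartheta=1/((2N+1)\pi)$. For $\kb=t$ close to $1$, let $\kappa$ be the harmonic mean of $(t+B)/2$. Define $2H$-periodic functions $p$ and $q$ of $x_1$, vanishing at $0$, by
$$
1+p'=\frac{2\kappa}{t+B},\qquad1+q'=\frac{(1+p')B}{A(\cdot/\eps)} .
$$
The function $|p'|$ is constant. Let $u^t\in x_1+H_0^1(\Omega)$ solve the diffusion equation with no source and with coefficient $t$ in $D$, $\diag(\kappa,\frac{1+t}2)$ in $D_c$ and $1$ in $D_f$. We claim that, as $\eps\to0$,
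\begin{equation}\label{eq:Jinf}
J(t)\to J_\infty(t)=\int_G|\nabla u^t-e_1|^2+|p'|^2\int_{D_c}(\partial_1u^t)^2 .
\end{equation}
Take $\tilde u\in x_1+C_c^\infty(\Omega)$ close to $u^t$ in $H^1$, and $g_c\in C_c^\infty(D_c)$, $g_f\in C_c^\infty(D_f)$ close to $\partial_1u^t$ in $L^2(D_c)$ and $L^2(D_f)$. With $I$ the coarse nodal interpolation and $w_1$ the periodic corrector, set
$$
\ov y=I(\tilde u+g_c\,p),\qquad\check y=\tilde u+g_c\,q+g_f\,w_1 .
$$
The interpolation errors are $O(H)$ in $H^1$, with constants that depend on the chosen functions. We estimate the two nonzero terms in Lemma~\ref{lem:stab}.

Let $\psi=\phi+\lambda\psi_1\in\MM_0$. On the parallelogram formed by two triangles that share a horizontal edge, $\partial_1\phi$ is constant and $(q-p)'$ has zero mean. Hence
$$
\CC(\psi,g_c(q-p))=\CC(\phi,g_c(q-p))=O(H\|\phi\|)=O(H^{1/3}\|\psi\|),
$$
by Lemma~\ref{lem:sing} below. Thus $\|\Pi_0(\check y-\ov y)\|\to0$.

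Next, consider a bounded sequence of $v\in X_0$. After extraction, $\ov v$ and $\check v$ converge weakly to restrictions of a single function of $H_0^1(\Omega)$. Up to errors that are arbitrarily small in $L^2$, the first components of the coarse and fine fluxes of $y$ in $D_c$ are $(t+tp')\partial_1u^t$ and $(2\kappa-t-tp')\partial_1u^t$, and no other flux component oscillates. The terms of $a_t(y,v)$ without $p'$ converge to the weak formulation for $u^t$, hence to $0$. The remaining term is arbitrarily close to $\frac t2\int g_c\,p'\,\partial_1(\ov v-\check v)=\frac t2\,\CC(I(g_cp),\ov v-\check v)+O(H)=O(H)$. So $\limsup\|u_1-y\|$ is arbitrarily small, which proves~\eqref{eq:Jinf}.

Since $J''$ is bounded near $1$, we also have $J'(1)\to J_\infty'(1)$. Now
$$
\kappa=\frac{1+t}2+\frac{t\,\vartheta^2}{2(1+t)}+O(\vartheta^4),\qquad|p'|^2=\frac{\vartheta^2}{(1+t)^2}+O(\vartheta^4),
$$
and these expansions can be differentiated in $t$. At $t=1$, they give $u^t=x_1-\frac{\vartheta^2}4z^c+O(\vartheta^4)$ and $\partial_tu^t=z^0+O(\vartheta^2)$. Therefore $J_\infty(1)=O(\vartheta^2)$ and
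\begin{align*}
J_\infty'(1)&=\vartheta^2\Big(-\frac12\int_G\nabla z^c\cdot\nabla z^0-\frac{|D_c|}4+\frac12\int_{D_c}\partial_1z^0\Big)+O(\vartheta^4)\\
&=\frac{\vartheta^2}2\Big(\int_{D_f}\nabla z^c\cdot\nabla z^0-\frac{|D_c|}2\Big)+O(\vartheta^4).
\end{align*}
We conclude by~\eqref{eq:geom} and~\eqref{eq:apost}.

\medskip\noindent{\bf Proof of (c).} Let $A_N$ be the average of $A$ on each interval of the grid $N^{-1}\mathbb Z$, and let $k_N$ be the harmonic mean of $A_N$. Let $\check y\in V_h$ be the function of $x_1$ with $\check y(0)=0$ and $A_N(\cdot/\eps)\check y'=k_N$. Then $\check y\rightharpoonup x_1$, so $\|\Pi_0(\check y-x_1)\|\to0$. By~\eqref{eq:patch}, for $v\in X_h$,
$$
a_{k_N}((x_1,\check y),v)=\int_U\beta\big(A(x_1/\eps)\check y'-k_N\big)\partial_1\check v=O(h^{1/2}\|v\|),
$$
because only the fine parallelograms cut by $\partial D_c$ contribute. Lemma~\ref{lem:stab} gives $J(k_N)\to0$, and Theorem~\ref{th:well} gives $\kopt\to k_N$. Finally, $1-1/k_N=\int_0^1(A-A_N)^2/(AA_N^2)\ge cN^{-2}$.
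\end{proof}

\appendix

\section{Regularity of the adjoint states}\label{app}

This appendix proves Proposition~\ref{prop:adj}. Section~\ref{sec:sing} shows that the enrichment functions have the worst singularity that a multiplier can have. This will keep the enrichment coefficients bounded as $H\to0$. Section~\ref{sec:trans} bounds $[\,\cdot\,]$ for a transmission problem, and Section~\ref{sec:end} concludes by a weighted finite element estimate. We denote by $r(x)$ the distance from $x$ to the union of the $(d-2)$-dimensional faces, or \emph{edges}, of $U$ and $D_f$.

\subsection{Singularities of the multipliers}\label{sec:sing}

\begin{lemma}\label{lem:holder}
Let $\psi\in H^1(D_c)$ satisfy $\CC(\psi,v)=\int_UF\cdot\nabla v$ for all $v\in H^1(U)$, where $F\in L^p(U)$ and $3d<p<\infty$. Then $\psi\in C^{0,2/3}(\ov{D_c})$.
\end{lemma}

\begin{proof}
{\bf Step 1.} The tangent cones of $D_c$ are $\RR^{d-m}\times\Lambda$, where $\Lambda\subset\RR^m$ is an orthant or the complement of one. We show that a harmonic function on such a cone, with zero Neumann data and homogeneous of degree $\lambda>0$, has $\lambda\ge2/3$. It is a Neumann eigenfunction of $-\Delta+x\cdot\nabla$ with eigenvalue $\lambda$. It thus suffices to bound below the spectral gap of the Gaussian measure on the cone and, by tensorization, on $\Lambda$. For an orthant, the gap is at least $1$. For the complement of a quadrant, polar coordinates give the eigenvalues $\frac23\mathbb N+2\mathbb N$, so the gap is $2/3$.

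Let $\Lambda$ be the complement of an orthant, with $m\ge3$. Its sections by coordinate lines are lines or half-lines. The Dirichlet form thus dominates the form of $Q=\sum_i(1-E_i)$, where $E_i$ is the conditional expectation given all coordinates but $x_i$. The vector of signs and the moduli $|x_1|,\dots,|x_m|$ are independent. The space of functions of the signs is invariant under $Q$. On its orthogonal complement, $Q\ge1$ by tensorization of the variance in the moduli. On that space, $2Q$ is the graph Laplacian of the hypercube $\{0,1\}^m$ with the vertex $0$ removed. We need its gap to be at least $4/3$.

For $m=3$, the nonzero eigenvalues of this graph on seven vertices are $4\pm\sqrt2$ and, twice each, $(5\pm\sqrt5)/2$. They all exceed $4/3$. For $m\ge4$, extend a function $f$ by setting $f(0)=\frac1m\sum_if(e_i)$. The added energy is $\frac1m\sum_{i<l}(f(e_i)-f(e_l))^2$. The paths $e_i,\,e_i+e_l,\,e_l$ are edge-disjoint, so this is at most $2/m$ times the original energy. The full hypercube has gap $2$, hence our gap is at least $2/(1+2/m)\ge4/3$.

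\medskip\noindent{\bf Step 2.} Let $x_0\in\ov{D_c}$ and $B_t=B(x_0,t)\cap D_c$. If $u$ is harmonic in $B_R$ with zero Neumann data on $\partial D_c$, then
\begin{equation}\label{eq:decay}
\|\nabla u\|_{L^2(B_t)}\lesssim(t/R)^{d/2-1/3}\|\nabla u\|_{L^2(B_R)},\qquad t\le R\le c .
\end{equation}
At the vertex of a cone, this follows from Step~1 by separation of variables. In general, discard the scales that are comparable to the distance from $x_0$ to one of the hyperplanes $x_i=\pm L_c,\pm L_f$. This costs a constant factor and leaves a bounded number of ranges of scales. In each range, $D_c$ coincides with a cone whose vertex is the projection of $x_0$ on the intersection of the nearer hyperplanes, and balls centered at the two points are comparable. Multiplying the estimates gives~\eqref{eq:decay}.

\medskip\noindent{\bf Step 3.} We use Campanato's comparison argument. By extension, the right-hand side of the equation is bounded on $W^{1,p'}(D_c)$, so $\psi$ is bounded by Stampacchia's truncation method. Let $u_k$ be the harmonic replacement of $\psi$ in $B_{2^{-k}}$, with zero Neumann data on $\partial D_c$. The energy estimate gives $\|\nabla(\psi-u_k)\|_{L^2}\le C2^{-k(d/2-d/p)}$. We apply~\eqref{eq:decay} to the first replacement and to each difference $u_{k+1}-u_k$. For dyadic $t$, this yields
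$$
\|\nabla\psi\|_{L^2(B_t)}\le Ct^{d/2-1/3}\sum_{k\ge0}2^{-k(1/3-d/p)}\le Ct^{d/2-1/3},
$$
and Morrey's lemma concludes.
\end{proof}

By~\eqref{eq:l}, the lemma applies to $\psi_i$. Local estimates on the balls $B(x,c\,r(x))$, each of which meets at most one flat face, then give $|\nabla^k\psi_i|\lesssim r^{2/3-k}$ for $k=1,2$.

\begin{lemma}\label{lem:sing}
For all $q\in\RR^d$, we have $H^{2/3}|q|\lesssim\dist(\psi_q,W_H)$.
\end{lemma}

\begin{proof}
{\bf Step 1.} Near a point in the relative interior of an edge of $D_f$, we use coordinates $y$ along the edge and polar coordinates $(r,\vartheta)$, $0<\vartheta<3\pi/2$, across it. The function $u=\psi_q+q\cdot x/2$ has zero Neumann data, and difference quotients give $\nabla_y\nabla u\in L^2$ locally. So $u(\cdot,y)$ solves a planar Neumann problem with $L^2$ source. By the regularity theory in polygons~\cite[Chapter~4]{grisvard},
$$
u(\cdot,y)=s_q(y)\,S+u_R(\cdot,y),\qquad S=r^{2/3}\cos(2\vartheta/3),
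$$
where $s_q(y)$ and $\|u_R(\cdot,y)\|_{H^2}$ are locally square integrable in $y$. Near the edges of $U$, the same holds without the singular term.

We claim that $s_q\not\equiv0$ for $q\ne0$. The vectors $q$ with $s_q\equiv0$ on all edges form a subspace that is invariant under coordinate reflections. If it is not trivial, it contains some $e_i$. Let $\Sigma$ be the union of the $(d-3)$-dimensional faces, which is empty if $d=2$. For $l\ne i$, the function $v=\partial_l\psi_i$ is then locally $H^1$ on $\ov{D_c}\setminus\Sigma$. It solves $-\Delta v+v=0$, vanishes on the faces normal to $e_l$, and has zero Neumann data on the others. The edges have zero capacity, so we may test with $\theta^2v$, where $\theta$ cuts off $\Sigma$ at scale $t$:
$$
\int_{D_c}\theta^2(|\nabla v|^2+v^2)\lesssim t^{-2}\int_{\dist(\cdot,\Sigma)<t}r^{-2/3}\lesssim t^{1/3}.
$$
Hence $v=0$. Being odd in $x_i$, $\psi_i$ must equal $\lambda\sinh x_i$. The boundary conditions require $\lambda\cosh L_c=\frac12$ and $\lambda\cosh L_f=-\frac12$, which is impossible. This proves the claim. By linearity, there are finitely many edge patches on whose union $|q|\lesssim\|s_q\|_{L^2}$.

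\medskip\noindent{\bf Step 2.} On each transverse sector $\{r<H\}$, the gradient of $\phi\in W_H$ takes a bounded number of values. By scaling, the $L^2$ distance on this sector between $\nabla S$ and any field with that many values is at least $cH^{2/3}$. The transverse gradient of $u_R$ is within $CH\|u_R(\cdot,y)\|_{H^2}$ of a constant. Integrating in $y$, we get $\|\psi_q-\phi\|\ge(cH^{2/3}-CH)|q|$, which is the result for $H\le c$. For $H\ge c$, Lemma~\ref{lem:mult} and an inverse inequality give $\|\phi\|\lesssim\|\psi_q-\phi\|$, hence $|q|\lesssim\|\psi_q\|\lesssim\|\psi_q-\phi\|$.
\end{proof}

\subsection{A transmission problem}\label{sec:trans}

We use the following facts on the single layer potential of $-\dive(k^\star\nabla\,\cdot)$ on the boundary of a cube. They reduce to the case of the Laplacian on a Lipschitz domain by a linear change of variables. For a density $\mu\in L^2$, the interior and exterior conormal derivatives are $(\pm\frac12+K)\mu$, where $K$ is bounded on $L^2$. The operator $\frac12+K$ is Fredholm of index zero with a one-dimensional kernel~\cite{verchota}, and $\lambda+K$ is invertible for real $\lambda$ with $|\lambda|>\frac12$~\cite{EFV}. See also~\cite[Chapter~2]{AK}.

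\begin{lemma}\label{lem:trans}
Let $j\in L^2(S_H)$ and $f\in L^2(U)$. If $u\in H^1(U)$ satisfies $\int_U\beta k^\star\nabla u\cdot\nabla v=\int_{S_H}jv+\int_Ufv$ for all $v\in H^1(U)$, then
$$
[u]\lesssim H^{-1/2}\|\nabla u\|_{L^2(U)}+\|j\|_{L^2(S_H)}+H^{1/2}\|f\|_{L^2(U)} .
$$
\end{lemma}

\begin{proof}
{\bf Step 1.} Let $v$ be the single layer potential of a compactly supported $L^2$ density $\mu$ on a hyperplane. After a linear change of variables, the operator is $-\Delta$, the hyperplane is $\{x_d=0\}$, and $|\widehat{\nabla v}(\xi)|\lesssim|\widehat\mu(\xi')|/|\xi|$. Since $\int_\RR\min(\xi_d^{-2},|y|^2)\,d\xi_d=4|y|$, we have $|\nabla v|_*\lesssim\|\mu\|_{L^2}$. On each side of the hyperplane, $\nabla v$ is the Poisson extension of a field of $L^2$ norm $O(\|\mu\|_{L^2})$. Surface measure on any hyperplane is a Carleson measure with a uniform constant. By Carleson's embedding theorem, the one-sided traces of $\nabla v$ on all hyperplanes are thus $O(\|\mu\|_{L^2})$ in $L^2$. Together, these two bounds give $[v]\lesssim\|\mu\|_{L^2}$.

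\medskip\noindent{\bf Step 2.} Suppose that $j$ and $f$ are supported in a ball of radius $CH$, and set $M=\|j\|_{L^2}+H^{1/2}\|f\|_{L^2}$. We show that $[u]\lesssim M$. Let $u_1$ be the whole-space potential of $\beta^{-1}$ times the part of the data that is not carried by $\partial D_c$. The density $j$ lives on a bounded number of hyperplanes, and $f$ is a superposition of its slices, with $\int\|f(x_1,\cdot)\|_{L^2}dx_1\lesssim M$. By Step~1, $[u_1]\lesssim M$, and $u-u_1$ solves the same problem with data $j'$ on $\partial D_c$ only, where $\|j'\|_{L^2}\lesssim M$. (The integration by parts is classical when the data of $u_1$ vanish near $\partial D_c$, and the general case follows by density.) Note that $j'$ has zero mean.

The sum of two single layer potentials, with densities $\mu_c$ on $\Gamma_c$ and $\mu_f$ on $\Gamma_f$, has data $\frac12(\frac12+K)\mu_c$ on $\Gamma_c$ and $\frac12(\frac32+K)\mu_f$ on $\Gamma_f$, up to compact terms. This map is Fredholm of index zero. If the data vanish, the potential is constant in $U$, so $\mu_f=0$ and $(\frac12+K)\mu_c=0$. The kernel is thus one-dimensional, and the range consists of all data of zero mean. Hence $u-u_1$ is such a potential plus a constant, with densities $O(M)$. Step~1, applied to each face, gives $[u-u_1]\lesssim M$.

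\medskip\noindent{\bf Step 3.} In general, take a smooth partition of unity $(\theta_k)$ at scale $H$, subordinate to cubes $Q_k$ centered in $\ov U$. Let $m_k$ be the mean of $u$ on $Q_k\cap U$, and set $u_k=\theta_k(u-m_k)$ and $\xi_k=(u-m_k)\nabla\theta_k$. Then $\nabla u=\sum_k(\nabla u_k-\xi_k)$. With $e_k=\|\nabla u\|_{L^2(Q_k\cap U)}$, Poincar\'e's inequality gives $\|\xi_k\|_{L^2}+H\|\nabla\xi_k\|_{L^2}\lesssim e_k$. Consequently,
$$
\|\xi_k\|_{L^2(\partial D_c)}+|1_{D_c}\xi_k|_*+|1_{D_f}\xi_k|_*\lesssim H^{-1/2}e_k .
$$
The data of $u_k$ are $\theta_kj$ and $\theta_kf$, plus the functional $v\mapsto\int_U\beta(k^\star\xi_k\cdot\nabla v-v\,k^\star\nabla u\cdot\nabla\theta_k)$. After an integration by parts in $D_c$ and in $D_f$, the latter contributes $O(H^{-1/2}e_k)$ to $M$. We apply Step~2 to each $u_k$ and add the squares, using the bounded overlap of the supports for translations $|y|\le H$. For $|y|\ge H$, the term $H^{-1/2}\|\nabla u\|_{L^2}$ suffices.
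\end{proof}

\subsection{Proof of Proposition~\ref{prop:adj}}\label{sec:end}

For triples $y=(\ov y,\check y,\psi)$ and $v=(\ov v,\check v,\phi)$, let
$$
{\sf b}(y,v)=a_\star\big((\ov y,\check y),(\ov v,\check v)\big)+\CC(\psi,\ov v-\check v)+\CC(\ov y-\check y,\phi).
$$
For pairs of triples $Y=(y_1,y_2)$ and $V=(v_1,v_2)$, let
$$
\BB(Y,V)={\sf b}(y_1,v_1)+{\sf b}(y_2,v_2)-\int_G\nabla\ov y_1\cdot\nabla\ov v_2 .
$$
We use three spaces: $\VV_H=(V_H^0\times H^1(U)\times W_H)^2$, the space $\VV_H^+$ where $W_H$ is replaced by $\MM_0$, and the space $\VV$ without any discretization. In each, $a_\star$ is coercive on the constrained pairs, and the multiplier is controlled by taking its extension as $\check v$. By Brezzi's theorem and the triangular structure, $\BB$ satisfies uniform inf-sup conditions on all three. The solution $Y\in\VV_H^+$ of $\BB(Y,V)=\ell_l(\ov v_1)$ consists of $z$, $\zeta$ and their multipliers. Let $Y^0\in\VV$ solve the same problem in $\VV$, and set $\mathcal E=Y-Y^0$.

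\medskip\noindent{\bf Step 1: the continuous solution.} The primal components of $Y^0$ are restrictions of the functions $z^0,\zeta^0\in H_0^1(\Omega)$ that solve
$$
\dive(k^\star\nabla z^0)=\dive(\beta e_l),\qquad\dive(k^\star\nabla\zeta^0)=\dive(1_G\nabla z^0).
$$
By Calder\'on--Zygmund theory, they belong to $W^{1,p}_{\rm loc}(\Omega)$ for all $p<\infty$. Since $\Omega$ is convex, they are $H^2$ away from $\ov U$. Lemma~\ref{lem:holder} applies to the multipliers, with $F=\beta k^\star\nabla z^0$ and $F=\beta k^\star\nabla\zeta^0$. Thus, in a neighborhood of $\ov U$, every component $y$ of $Y^0$ is $C^{0,2/3}$. We apply local estimates at a flat interface or boundary on the balls $B(x,c\,r(x))$, successively to $z^0$, $\zeta^0$ and the multipliers. In that neighborhood and in each subdomain, this gives
\begin{equation}\label{eq:point}
|\nabla^ky|\lesssim r^{2/3-k},\qquad k=1,2 .
\end{equation}

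Let $I$ act as the identity on the components in $H^1(U)$. On the others, let it be a Scott--Zhang operator that uses faces in $\Gamma_c$, respectively $\Gamma$, for the nodes on these sets. We use the $H^2$ error bound on the simplices where $r\ge CH$, and $H^1$ stability on the others. For any $Y'\in\VV$ with the above regularity, we get
\begin{equation}\label{eq:interp}
H^{-1}\|Y'-IY'\|_{L^2}+\|Y'-IY'\|\lesssim H^{2/3},\qquad\|(r+H)^{23/24}\nabla(Y'-IY')\|_{L^2}\lesssim H .
\end{equation}

\noindent{\bf Step 2: global error bounds.} Quasi-optimality gives
\begin{equation}\label{eq:E}
\|\mathcal E\|\lesssim H^{2/3}.
\end{equation}
Write $Y=Y_H+\Psi$, where $Y_H\in\VV_H$ and $\Psi$ collects the two enrichment terms $\psi_q$. Then $\dist(\Psi,\VV_H)\le\|\mathcal E\|+\dist(Y^0,\VV_H)\lesssim H^{2/3}$, and Lemma~\ref{lem:sing} gives $|q|\lesssim1$ for both. Hence $Y'=Y^0-\Psi$ satisfies~\eqref{eq:point} and~\eqref{eq:interp}, and $\mathcal E=Y_H-Y'$.

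Let $s=5/12$. On a Lipschitz domain and for $0\le s<1/2$, the forms $\int\partial_iu\,\partial_lv$ are bounded on $H^{1+s}\times H^{1-s}$. Moreover, constant coefficient Dirichlet and Neumann problems with data in the dual of $H^{1-s}$ have solutions in $H^{1+s}$, see~\cite{savare}. The form ${\sf b}$ inherits this property. Indeed, let $(l_1,l_2,l_3)$ be its data. First, $\mu=\ov y-\check y$ solves $\CC(\mu,\cdot)=l_3$, so it extends to an element of $H^{1+s}(U)$. Next, the function equal to $\ov y$ on $G$ and to $\check y+\mu$ on $U$ solves a Dirichlet problem in $\Omega$ with coefficient $k^\star$ and data $v\mapsto l_1(v)+l_2(v)+\int_U\beta k^\star\nabla\mu\cdot\nabla v$. Last, $\CC(\psi,v)=\int_U\beta k^\star\nabla\check y\cdot\nabla v-l_2(v)$ is a Neumann problem in $D_c$. The adjoint of $\BB$ is triangular, so it has the same regularity. The Aubin--Nitsche argument now gives
\begin{equation}\label{eq:AN}
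\|\mathcal E\|_{H^{1-s}}\lesssim H^s\|\mathcal E\|\lesssim H^{13/12}.
\end{equation}

\noindent{\bf Step 3: a bound in $W^{1,1}$.} We use the superapproximation technique of Nitsche and Schatz~\cite{NS}. Let $r_H$ be a regularized distance, comparable to $r+H$, with $|\nabla r_H|+r_H|\nabla^2r_H|\lesssim1$. Set $\theta=r_H^{23/24}$. Then $|\nabla\theta|\lesssim H^{-1/12}$ and $|\nabla^2\theta|\lesssim H^{-1/12}r_H^{-23/24}$. The Sobolev embedding in the planes transverse to the edges gives $\|r^{-23/24}v\|_{L^2}\lesssim\|v\|$. For $V\in\VV_H$, we deduce that
\begin{equation}\label{eq:super}
\|V\nabla\theta\|\lesssim H^{-1/12}\|V\|,\qquad\dist(\theta V,\VV_H)\lesssim H^{11/12}\|V\| .
\end{equation}
The second bound follows by nodal interpolation, since the discrete components of $V$ are affine on each simplex.

Writing $\mathcal E=(Y_H-IY')-(Y'-IY')$, we get $\dist(\theta\mathcal E,\VV_H)\lesssim H$ from~\eqref{eq:interp}, \eqref{eq:E} and~\eqref{eq:super}. For $V\in\VV_H$, Galerkin orthogonality gives $|\BB(\mathcal E,\theta V)|\lesssim H^{2/3+11/12}\|V\|$. The difference $\BB(\theta\mathcal E,V)-\BB(\mathcal E,\theta V)$ is a sum of integrals over the subdomains, with constant coefficients, of terms of the types $\mathcal E\,\nabla\theta\,\nabla V$ and $\nabla\mathcal E\,(V\nabla\theta)$. By~\eqref{eq:super} and~\eqref{eq:AN}, it is $O(H^{-1/12}\|\mathcal E\|_{H^{1-s}}\|V\|)=O(H\|V\|)$. The inf-sup condition on $\VV_H$ therefore gives $\|\theta\mathcal E\|\lesssim H$. Using~\eqref{eq:AN} again, $\|\theta\nabla\mathcal E\|_{L^2}\lesssim H$. Since $\|\theta^{-1}\|_{L^2}\lesssim1$, we arrive at
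\begin{equation}\label{eq:L1}
\|\nabla\mathcal E\|_{L^1}\lesssim H .
\end{equation}

\noindent{\bf Step 4: conclusion.} For a component $y$ of $Y'$ defined on $D_c$ or $U$, set $\tilde y=(1-\chi_H)y+\chi_H\,\varphi_H*y$. Here $\chi_H$ is a cut-off at scale $H$, equal to $1$ on $\{r<H/2\}$ and supported in $\{r<H\}$, and $y$ is extended as a $C^{0,2/3}$ function. By~\eqref{eq:point}, $|\nabla^k\tilde y|\lesssim r_H^{2/3-k}$ in each subdomain for $k=1,2$. Moreover, $\nabla(y-\tilde y)$ is $O(H^{2/3})$ in $L^2$ and $O(H)$ in $L^1$.

Let $\psi=\phi+\psi_q$ be either multiplier in $Y$, and let $y$ be the corresponding component of $Y'$. By Step~2, $\|\phi\|\lesssim1$. On a face $e$, the density in~\eqref{eq:jump} satisfies
$$
|j|\lesssim\sum_{\tau\supset e}\fint_\tau|\nabla(\phi-\tilde y)|+Hr_H^{-4/3}+1_{\partial D_c}\,r_H^{-1/3},
$$
where the sum is over the adjacent coarse simplices. We sum over the faces and use~\eqref{eq:L1} and~\eqref{eq:E}:
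\begin{align*}
\|j\|_{L^1(S_H)}&\lesssim1+\int_{D_c}r^{-4/3}+\int_{\partial D_c}r^{-1/3}\lesssim1,\\
\|j\|_{L^2(S_H)}^2&\lesssim H^{1/3}+H\int_{D_c}r_H^{-8/3}+\int_{\partial D_c}r^{-2/3}\lesssim1 .
\end{align*}
This proves the second assertion of the proposition.

Finally, by~\eqref{eq:adjm}, $\check\zeta$ solves the problem of Lemma~\ref{lem:trans} with data $(j,1_{D_c}\phi)$. The regularization $\tilde\zeta$ of $\zeta^0$ solves it with surface data $O(1)$ in $L^2(\partial D_c)$ and volume data $O(H^{-1/3})$ in $L^2(U)$. Since $\|\nabla(\check\zeta-\tilde\zeta)\|_{L^2}\lesssim H^{2/3}$, the lemma gives $[\check\zeta-\tilde\zeta]\lesssim1$. The pointwise bounds give
$$
[\tilde\zeta]^2\lesssim\sup_{t>0}\Big(\frac1t\int_{N_{3t}}r^{-2/3}+t\int_{U\cap\{r>t\}}r^{-8/3}\Big)\lesssim1 .
$$
Hence $[\check\zeta]\lesssim1$, and the same argument applies to $\check z$. \qed

\end{document}
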